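# Unification nets by scheduling: a short proof of canonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes's unification nets represent proofs of MLL1 (first-order multiplicative linear logic, without units) with no rule order and no existential witnesses. His main theorem says that cut-free unification nets correspond bijectively to cut-free proofs modulo rule commutation and re-witnessing. We give a short, self-contained proof.

A proof is assembled from its axioms downwards by firing connectives one at a time. A pigeonhole argument shows that, on a correct net, this process never gets stuck, which gives surjectivity. A connective which can fire remains able to fire, which gives canonicity. The argument uses no splitting theorem, no encoding into propositional nets, and no analysis of switching cycles.

## 1 Introduction

Consider the two MLL1 proofs

$$
\dfrac{\dfrac{\dfrac{\dfrac{}{\bar Pa,\ Pa}}{\bar Pa,\ \exists y\,Py}\qquad \dfrac{}{Q,\ \bar Q}}{\bar Pa,\ (\exists y\,Py)\otimes Q,\ \bar Q}}{\exists x\,\bar Px,\ (\exists y\,Py)\otimes Q,\ \bar Q}
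\qquad\qquad
\dfrac{\dfrac{\dfrac{\dfrac{}{\bar Pb,\ Pb}}{\exists x\,\bar Px,\ Pb}}{\exists x\,\bar Px,\ \exists y\,Py}\qquad \dfrac{}{Q,\ \bar Q}}{\exists x\,\bar Px,\ (\exists y\,Py)\otimes Q,\ \bar Q}
$$

They differ in the order of their rules and in their witness, $a$ or $b$. Both have the same *unification net* [Hug18], which records only that $\bar Px$ is linked to $Py$, and $Q$ to $\bar Q$. Unification nets refine Girard's proof nets [Gir87, Gir91], which forget the order but keep the witness.

### 1.1 Surjectivity and canonicity

The main result of [Hug18] has two halves.

- *Surjectivity.* The linkings which come from cut-free proofs are exactly those satisfying a correctness criterion based on unification and switchings [Hug18, Theorems 2 and 3].
- *Canonicity.* Two cut-free proofs have the same linking if and only if they are related by rule commutations and re-witnessing [Hug18, Theorem 4].

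We prove these as Theorems 1 and 2. Theorem 3 extends surjectivity to proofs with cuts [Hug18, Theorem 10]. The only substantial result we import is the existence of most general unifiers. We do not revisit cut elimination or the complexity of checking correctness.

### 1.2 Informal overview

Read from the top, the two proofs above introduce their connectives in the orders

$$\exists y,\ \otimes,\ \exists x\qquad\text{and}\qquad \exists x,\ \exists y,\ \otimes .$$

We call such an order a *schedule*. Part of the way through a schedule we hold several disjoint subproofs, or *blocks*. The argument has two steps.

1. *A correct net has a schedule.* Blocks always outnumber the tensors still to be introduced. So if no tensor can be introduced, some block meets none of them. If no other connective can be introduced either, a switching cuts this block off.
2. *Any two schedules are related by adjacent swaps.* Each swap is at most one rule commutation. The two schedules above are related via $\exists y,\ \exists x,\ \otimes$.

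### 1.3 Related work

Hughes's proof [Hug18] works upwards from the conclusion. For surjectivity, it encodes a unification net as a propositional net, applies the splitting tensor theorem [DR89], and transfers the splitting back. For canonicity, it shows that substituting the most general unifier into a proof gives a proof, and then commutes rules down to the conclusion. We keep his definitions and his idea of using the most general unifier as the standard choice of witnesses.

Di Guardia, Laurent, Tortora de Falco and Vaux Auclair [DLTV26] give a short route to splitting theorems, by minimizing cusps on cycles and choosing a maximal element of an order defined by paths. This could supply the splitting step of Hughes's proof, leaving the other steps in place. Their method also covers the mix rule, whereas ours depends on connectedness.

Assembling a proof by merging subproofs is an old idea. It underlies Danos's contractibility [Dan90], the parsing criteria of Lafont [Laf95] and Guerrini and Masini [GM01], and Banach's sweepline proof [Ban95]; see [Cur05] for an exposition of parsing. The closest first-order precedent is Moot's contraction criterion [Moo13] for nets with explicit witnesses, which he justifies by a variant of Danos's splitting-par argument. The coalescence criteria of [HHS19, AM26] are in the same spirit. Our schedules are parsing sequences adapted to unification nets.

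The equation between the numbers of links and tensors is standard. So is the swapping argument of Lemma 6, familiar from linear extensions and antimatroids [KLS91]. The contribution here is the pigeonhole proof of Lemma 2, which treats pars and quantifiers alike, and the derivation of both halves of the theorem from schedules. I know of no earlier appearance of the pigeonhole proof, though its propositional case may be folklore.

## 2 MLL1 and cut-free unification nets

This section recalls the definitions of [Hug18].

### 2.1 Sequents and proofs

Each predicate symbol $P$ has a dual $\bar P\neq P$ of the same arity, with $\bar{\bar P}=P$. Formulas are built from atoms $Pt_1\ldots t_k$ using $\otimes$, $⅋$, $\forall x$ and $\exists x$. A ***sequent*** is a finite forest of formula trees, with edges directed from child to parent. We call every non-leaf vertex a ***connective***, quantifiers included. The cut-free rules are

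$$
\dfrac{}{P\vec t,\ \bar P\vec t}\qquad
\dfrac{\Delta,A,B}{\Delta,A⅋B}\qquad
\dfrac{\Delta,A\quad B,\Sigma}{\Delta,A\otimes B,\Sigma}\qquad
\dfrac{\Delta,A[x\mapsto t]}{\Delta,\exists x\,A}\qquad
\dfrac{\Delta,A}{\Delta,\forall y\,A}
$$

In the $\forall$ rule, $y$ is not free in $\Delta$. In the $\exists$ rule, the substitution captures no variable of the ***witness*** $t$. If $x$ is not free in $A$, the quantifier is ***vacuous*** and has no witness.

Fix a sequent $\Gamma$. As in [Hug18], we rename bound variables to make $\Gamma$ ***clean***: its quantifiers bind distinct variables, none of which is free in $\Gamma$. A bound variable is ***existential*** or ***universal*** according to its quantifier. In a cut-free proof of $\Gamma$, each connective is introduced by exactly one rule, and each leaf comes from exactly one axiom.

### 2.2 Proof equivalence

A ***rule commutation*** exchanges two consecutive logical rules, when the lower does not act on the formula introduced by the upper and the result is again a proof. Witnesses, and the subproofs above the two rules, are unchanged. For example:

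$$
\dfrac{\dfrac{\Delta,\ A[x\mapsto t],\ B}{\Delta,\ \exists x\,A,\ B}\quad C,\Sigma}{\Delta,\ \exists x\,A,\ B\otimes C,\ \Sigma}
\quad\leftrightarrow\quad
\dfrac{\dfrac{\Delta,\ A[x\mapsto t],\ B\qquad C,\Sigma}{\Delta,\ A[x\mapsto t],\ B\otimes C,\ \Sigma}}{\Delta,\ \exists x\,A,\ B\otimes C,\ \Sigma}
$$

There are ten kinds, one for each unordered pair of logical rules. They are listed in [Hug18]; we take them with all left/right variants of the tensor rules. The side conditions listed there express that both sides are proofs.

The ***rule tree*** of a proof of $\Gamma$ is its tree of rules, with each logical rule labelled by the connective it introduces and each axiom by its two leaves. A proof is determined by its rule tree and its witnesses. A ***re-witnessing*** replaces the witnesses of a proof so as to give another proof with the same rule tree. (In [Hug18] they are replaced one at a time, and only the end result need be a proof.)

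Two cut-free proofs are ***equivalent*** if they are related by a sequence of rule commutations and re-witnessings.

### 2.3 Linkings and correctness

A ***linking*** on $\Gamma$ partitions its leaves into pairs with dual predicate symbols, called ***links***. The axioms of a cut-free proof $\Pi$ of $\Gamma$ determine a linking $\lfloor\Pi\rfloor$, its ***translation***.

A ***unifier*** of a linking assigns terms to the non-vacuous existential variables so that, after simultaneous substitution, linked atoms have equal arguments. All other variables are treated as constants. A unifiable linking has a ***most general unifier*** $\mu$ [Rob65]. This is a unifier whose terms contain fresh variables in place of existential ones, and from which every unifier is obtained by substituting for the fresh variables. Hence:

- **(U1)** No term $\mu(x)$ contains an existential variable.
- **(U2)** A universal variable which occurs in $\mu(x)$ occurs in $\sigma(x)$ for every unifier $\sigma$.

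The ***graph*** of a unifiable linking is the forest $\Gamma$ together with an undirected edge for each link and a directed edge $\exists x\to\forall y$, called a ***leap***, whenever $y$ occurs in $\mu(x)$. Parallel edges are allowed.

A ***switching*** keeps exactly one incoming edge at each connective other than a tensor, keeps all links and all edges into tensors, and forgets directions. (At an $\exists$ there is only one edge to choose.) A linking is ***correct***, or a ***unification net***, if it is unifiable and every switching is a tree.

## 3 Schedules

Throughout this section, $\mathcal G$ is the graph of a unifiable linking $\lambda$.

### 3.1 Firing connectives

The ***predecessors*** of a connective are the sources of the directed edges into it. They are its children and, for a $\forall$, the sources of its leaps. The ***blocks*** of a vertex set $D$ are the connected components of the subgraph of $\mathcal G$ induced by $D$, ignoring directions.

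A connective $v\notin D$ is ***enabled*** at $D$ if

- $v$ is a tensor and both its children are in $D$, or
- $v$ is not a tensor and all its predecessors are in one block of $D$.

To ***fire*** $v$ is to add it to $D$. A ***run*** starts with the set of all leaves and fires a sequence of connectives, each enabled when its turn comes. The successive sets $D$ are its ***stages***. A ***schedule*** is a run which fires every connective.

For example, take the evident linking on

$$\bar P\,⅋\,\forall x\,\bar Qx,\quad \exists y\,(P\otimes Qy),$$

borrowed from [Hug18]. It has one leap, $\exists y\to\forall x$, and one schedule: $\otimes,\ \exists y,\ \forall x,\ ⅋$.

Two facts are immediate from the definitions.

- **(S1)** A stage contains the predecessors of all its members. So every edge between a stage and its complement is directed into an unfired connective. Firing $v$ merges $v$ with the blocks containing its predecessors, and leaves the other blocks unchanged.
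- **(S2)** If $v$ is enabled at $D$, it is enabled at every $D'\supseteq D$ with $v\notin D'$.

### 3.2 Correctness via schedules

Call $\mathcal G$ ***balanced*** if it is connected and has exactly one more link than it has tensors.

**Lemma 1 (Counting).** *Let $\mathcal G$ be balanced. At every stage of a run there are more blocks than unfired tensors. In a schedule, every tensor has its children in different blocks when it fires.*

*Proof.* Consider the number of blocks minus the number of unfired tensors. It starts at $1$, since the initial blocks are the links. By (S1), it rises by one when a tensor fires with both children in the same block, and is otherwise unchanged. At the end of a schedule it equals $1$, since $\mathcal G$ is connected. ∎

**Lemma 2 (Progress).** *If $\lambda$ is correct, then $\mathcal G$ is balanced and every run extends to a schedule.*

*Proof.* Let there be $\ell$ links and $n$ connectives, of which $t$ are tensors. A switching has $2\ell+n$ vertices and $\ell+n+t$ edges. It is a spanning tree of $\mathcal G$, so $\mathcal G$ is connected and $\ell=t+1$.

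Suppose that at some stage $D$ there are unfired connectives, but none is enabled. Each unfired tensor then has at most one child in $D$. Blocks outnumber unfired tensors (Lemma 1), so some block $K$ contains no child of an unfired tensor.

Every other unfired connective has a predecessor outside $K$, since it is not enabled. Choose a switching which keeps, at each of these connectives, an edge from outside $K$. By (S1), every edge of $\mathcal G$ between $K$ and its complement is directed into an unfired connective. That connective is not a tensor, so the edge has been deleted. The switching therefore disconnects $K$ from the unfired connectives, contradicting correctness. ∎

To see the argument at work, exchange $\otimes$ and $⅋$ in the example above:

$$\bar P\otimes\forall x\,\bar Qx,\quad \exists y\,(P\,⅋\,Qy).$$

Nothing is enabled initially. There are two blocks and one tensor, and the tensor has no child in $K=\{\bar Qx,\,Qy\}$. Keeping the leap into $\forall x$ and the edge from $P$ into $⅋$ isolates $K$.

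**Lemma 3.** *If $\mathcal G$ is balanced and has a schedule, then $\lambda$ is correct.*

*Proof.* Fix a switching. By induction along the schedule, its restriction to each block is a tree. Initially each block is a link. Firing a non-tensor attaches a new vertex to one tree by one edge. Firing a tensor joins two trees through a new vertex, and these trees are distinct by Lemma 1. At the end, the only block is $\mathcal G$. ∎

## 4 Cut-free surjectivity theorem

**Theorem 1 (Cut-free surjectivity).** *A linking on $\Gamma$ is the translation of a cut-free proof if and only if it is a unification net.*

We prove this by passing from proofs to schedules and back.

### 4.1 From proofs to schedules

A ***listing*** of a cut-free proof orders its connectives so that each comes after all those introduced above it. Every proof has a listing.

**Lemma 4.** *Let $\Pi$ be a cut-free proof of $\Gamma$. Then $\lfloor\Pi\rfloor$ is unifiable, its graph is balanced, and every listing of $\Pi$ is a schedule.*

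*Proof.* The statement is unaffected by renaming bound variables. So give each quantifier of $\Gamma$ a variable new to $\Pi$, and for each $\forall$ rename its eigenvariable accordingly in the subproof above its rule. Now no witness contains an existential variable, and a universal variable occurs free only above its own rule.

Let $\sigma$ assign to each non-vacuous existential variable its witness. Applying $\sigma$ to the leaves of $\Gamma$ gives the atoms in the axioms of $\Pi$, so $\sigma$ is a unifier. If $\exists x\to\forall y$ is a leap, then $y$ occurs in $\sigma(x)$ by (U2). Thus $y$ is free in the hypothesis of the rule for $\exists x$, which must therefore lie above the rule for $\forall y$. It follows that every predecessor of a connective belongs to a subproof immediately above its rule.

Build $\Pi$ from its axioms in the order of the listing. We claim that at each step the blocks are the vertex sets of the maximal subproofs built so far. This holds initially. If the next connective is not a tensor, its predecessors all lie in the one subproof immediately above its rule. If it is a tensor, it has one child in each of the two subproofs immediately above its rule. In both cases it is enabled, and by (S1) firing it preserves the claim.

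So the listing is a schedule. It ends with a single block, so the graph is connected. Finally, a tree of unary and binary rules has one more axiom than it has binary rules, so the graph is balanced. ∎

### 4.2 From schedules to proofs

Let $\lambda$ be a unification net on $\Gamma$ with most general unifier $\mu$. For a vertex $v$, let $A_v$ be the subformula at $v$, with $\mu(x)$ written in place of each free occurrence of an existential variable $x$. A vertex of a stage is ***exposed*** if it has no parent in that stage. The ***sequent of a block*** consists of the formulas $A_v$ for its exposed vertices $v$.

**Lemma 5.** *Let $s$ be a schedule of $\lambda$. Start with an axiom for each link, and apply the rule for each connective in the order $s$, taking witnesses from $\mu$. The result is a cut-free proof $\Pi_s$ of $\Gamma$ with $\lfloor\Pi_s\rfloor=\lambda$.*

*Proof.* We show that at each stage the construction has produced a proof of the sequent of each block. Initially these sequents are axioms, since $\mu$ is a unifier. When $v$ fires, its children cease to be exposed and $v$ becomes exposed. We check that this is an instance of the rule for $v$.

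- **($⅋$)** Both children lie in one block, so the rule applies.
- **($\otimes$)** The children lie in different blocks by Lemma 1, so the rule applies.
- **($\exists x$)** Write $A_v=\exists x\,B$. By (U1), the formula of the child is $B[x\mapsto\mu(x)]$, or simply $B$ in the vacuous case. By (U1) again, any captured variable would be a universal $y$ occurring in $\mu(x)$, with $\forall y$ in the subtree at $v$. But then $\forall y$ would have fired before its predecessor $\exists x$. So there is no capture.
- **($\forall y$)** Let $u$ be an exposed vertex other than the child of $v$. We must show that $y$ is not free in $A_u$. The subtrees at $u$ and $v$ are disjoint, so $y$ does not occur in the original subformula at $u$. Any existential variable $x$ free in that subformula is bound at a proper ancestor of $u$. This ancestor is unfired, because $u$ is exposed. So it is not a predecessor of the enabled vertex $\forall y$, and $y$ does not occur in $\mu(x)$.

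The last stage has one block, whose sequent is $\Gamma$. The axioms are those of $\lambda$ by construction. ∎

### 4.3 Proof of the surjectivity theorem

*Proof of Theorem 1.* The translation of a cut-free proof is correct by Lemmas 4 and 3. Conversely, a unification net has a schedule $s$ by Lemma 2, and is the translation of $\Pi_s$ by Lemma 5. ∎

## 5 Canonicity Theorem

**Theorem 2 (Canonicity).** *Two cut-free proofs of $\Gamma$ are equivalent if and only if they have the same unification net. In that case, if $\Gamma$ has $n$ connectives, they are related by a re-witnessing, then at most $\binom n2$ rule commutations, then another re-witnessing.*

### 5.1 Swapping adjacent connectives

Fix a unification net on $\Gamma$. Two of its schedules differ by a ***swap*** if one is obtained from the other by exchanging two adjacent connectives.

**Lemma 6.** *Any two schedules $s$ and $s'$ are related by at most $\binom n2$ swaps, passing only through schedules.*

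*Proof.* Let $i$ be the first position at which they differ, and let $v$ be the $i$th connective of $s'$. Then $v$ is enabled after the common prefix, and occurs in $s$ at a position beyond $i$. Exchange it with the connective $u$ just before it in $s$. By (S2), $v$ is enabled in its new position and $u$ is still enabled afterwards. Later stages are unchanged, so the result is a schedule.

After at most $n-i$ such swaps, $v$ is in position $i$ and the common prefix is longer. Repeat. ∎

**Lemma 7.** *If schedules $s$ and $s'$ differ by a swap, then $\Pi_s$ and $\Pi_{s'}$ are equal or differ by one rule commutation.*

*Proof.* Let $u$ and $v$ be the swapped connectives, and $D$ the stage just before them. Both are enabled at $D$, so their rules act on distinct formulas already present at that stage. Each rule uses one block of $D$, or two if it is a tensor.

They cannot share two blocks, since the second tensor would then fire with both children in one block, contrary to Lemma 1. If they share no block, the two orders build the same proofs. If they share exactly one, then in either order the second rule is applied directly below the first, and does not act on the formula introduced by the first. Both orders give proofs by Lemma 5, with the same conclusion and witnesses, so they differ by a rule commutation.

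From then on, the two constructions apply the same rules to the same sequents. ∎

### 5.2 Proof of the Canonicity Theorem

*Proof of Theorem 2.* Commutations and re-witnessings do not change which leaves share an axiom. So equivalent proofs have the same net.

Conversely, let $\Pi$ and $\Pi'$ have the same net, and take listings $s$ and $s'$ of them. By Lemma 4 these are schedules. The proofs $\Pi$ and $\Pi_s$ have the same rule tree: both are built from the same links in the order $s$, with each rule placed below the subproofs containing the children of its connective. Hence $\Pi_s$ is a re-witnessing of $\Pi$, and likewise $\Pi'$ is a re-witnessing of $\Pi_{s'}$. By Lemmas 6 and 7, $\Pi_s$ and $\Pi_{s'}$ are related by at most $\binom n2$ rule commutations. ∎

## 6 Surjectivity with cut

Following [Hug18], a ***cut*** $A*\bar A$ is a pair of De Morgan dual formulas, whose free variables $x_1,\ldots,x_k$ are regarded as bound by the cut. Its ***encoding*** is $\exists x_1\ldots\exists x_k\,(A\otimes\bar A)$. A linking on a sequent with cuts is a ***unification net*** if it is correct once every cut has been encoded and bound variables have been renamed apart. The calculus $\mathrm{MLL1}^{\sqcup}$ adds the rule

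$$\dfrac{\Delta,\ A\sigma\qquad \bar A\sigma,\ \Sigma}{\Delta,\ A*\bar A,\ \Sigma}$$

where $\sigma$ substitutes terms for $x_1,\ldots,x_k$.

**Theorem 3 (Surjectivity with cut).** *A linking on a sequent with cuts is the translation of an $\mathrm{MLL1}^{\sqcup}$ proof if and only if it is a unification net.*

*Proof.* Given a proof, expand each cut rule into a tensor rule followed by $k$ existential rules. This gives a cut-free proof of the encoded sequent with the same links, so the linking is correct by Theorem 1.

Conversely, given a unification net, build a schedule $s$ of its encoding one connective at a time, using Lemma 2. Whenever the tensor of an encoded cut fires, fire its $k$ existential quantifiers next. This is possible because an $\exists$ is enabled as soon as its child has fired. In $\Pi_s$ these $k+1$ rules are consecutive, and we replace them by one cut rule. ∎

## References

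[AM26] M. Acclavio and G. Manara. Proof nets for PiL (full version). arXiv:2605.14476, 2026.

[Ban95] R. Banach. Sequent reconstruction in LLM: a sweepline proof. *Annals of Pure and Applied Logic* 73, 1995.

[Cur05] P.-L. Curien. Introduction to linear logic and ludics, part II. Lecture notes, 2005.

[Dan90] V. Danos. *La logique linéaire appliquée à l'étude de divers processus de normalisation (principalement du λ-calcul).* PhD thesis, Université Paris VII, 1990.

[DLTV26] R. Di Guardia, O. Laurent, L. Tortora de Falco and L. Vaux Auclair. Yeo's theorem for locally colored graphs: the path to sequentialization in linear logic. arXiv:2603.03262, 2026.

[DR89] V. Danos and L. Regnier. The structure of multiplicatives. *Archive for Mathematical Logic* 28, 1989.

[Gir87] J.-Y. Girard. Linear logic. *Theoretical Computer Science* 50, 1987.

[Gir91] J.-Y. Girard. Quantifiers in linear logic II. In *Nuovi problemi della logica e della filosofia della scienza*, vol. II, CLUEB, 1991.

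[GM01] S. Guerrini and A. Masini. Parsing MELL proof nets. *Theoretical Computer Science* 254, 2001.

[HHS19] W. Heijltjes, D. J. D. Hughes and L. Straßburger. Proof nets for first-order additive linear logic. In *Proc. FSCD*, 2019.

[Hug18] D. J. D. Hughes. Unification nets: canonical proof net quantifiers. arXiv:1802.03224, 2018.

[KLS91] B. Korte, L. Lovász and R. Schrader. *Greedoids.* Springer, 1991.

[Laf95] Y. Lafont. From proof nets to interaction nets. In *Advances in Linear Logic*, Cambridge University Press, 1995.

[Moo13] R. Moot. Extended Lambek calculi and first-order linear logic. arXiv:1305.6238, 2013.

[Rob65] J. A. Robinson. A machine-oriented logic based on the resolution principle. *Journal of the ACM* 12, 1965.
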